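\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Once-reinforced walk on a weighted cylinder]
{Transience of the once-reinforced random walk on a weighted cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The once-reinforced random walk multiplies the weight of an edge by $a>1$ when the edge is first crossed. On a cylinder $\Z\times\Gamma$, with $\Gamma$ finite and with constant initial weights, it is known to be recurrent for weak and for strong reinforcement, and the intermediate range is open. We show that recurrence can fail if the initial weights are allowed to depend on the position in $\Gamma$. For every sufficiently large $a$ we construct such a cylinder, invariant under the translations and reflections of $\Z$, on which the walk tends to $+\infty$ or to $-\infty$, each with probability $\frac12$. The case of constant initial weights is not settled here.
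\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $\Gamma$ be a finite, connected, simple graph with at least two vertices, carrying a weight $w(e)>0$ on each edge and a weight $m(\gamma)>0$ on each vertex. By a \emph{weighted cylinder} we mean the graph $\Z\times\Gamma$ with the following initial weights $w_0$. Every copy of an edge $e$ of $\Gamma$ has weight $w(e)$, and every horizontal edge $\{(x,\gamma),(x+1,\gamma)\}$ has weight $m(\gamma)$. Fix $a\ge1$. The once-reinforced random walk $\{X_n\}_{n=0}^\infty$ steps to a neighbor $v$ of its current position with probability
$$
P(X_{n+1}=v\,|\,X_0,\dots,X_n)=\frac{w_n(X_n,v)}{\sum_{u\sim X_n}w_n(X_n,u)},
$$
where $w_n(e)=aw_0(e)$ if $e$ has been crossed in either direction by time $n$, and $w_n(e)=w_0(e)$ otherwise. We call $\{x\}\times\Gamma$ \emph{level $x$} and $\Z\times\{\gamma\}$ a \emph{line}. For $a=1$ the walk is recurrent. Since reinforcement favors the edges already used, one would expect it to remain recurrent for every $a>1$.

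The process was introduced by Davis \cite{D}. For constant initial weights, Sellke \cite{S} proved recurrence on the strip of width $L$ when $(a-1)(L-2)<1$, which covers every $a>1$ on the ladder. Vervoort \cite{V} proposed an argument for strong reinforcement, and Kious, Schapira and Singh \cite{KSS} proved that the walk on $\Z\times\Gamma$ is recurrent when $a-1\ge C|\Gamma|^{40}$. They point out that on a graph with cycles the reinforcement could in principle push the walk toward infinity. Whether this happens between the two regimes is a long-standing question, recorded as open in the recent paper of Elboim and Kozma \cite{EK}. That paper proves transience on $\Z^d$, $d\ge6$, for weak reinforcement, where the unreinforced walk is transient too. General initial weights were studied on trees in \cite{CKS}. It is also known \cite{ABGK} that weights which increase in response to the walk can make a recurrent graph transient, but there the rule for increasing them singles out a direction.

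In this paper we show that the question has a negative answer for weighted cylinders. Neither the weights nor the reinforcement rule distinguish left from right, so the walk has to create a direction by itself. The mechanism comes from Pinsky's ``have your cookie and eat it'' walk \cite{P}, in which a site pushes the walk to the right until the first step to the left from that site. Following Zerner \cite{Z}, Pinsky decides between transience and recurrence by adding up the drift which a site delivers over a lifetime determined by the walk. We use this accounting, and we design $\Gamma$ so that the reinforced walk lays down such cookies behind itself.

Let $H_n$ denote the level of $X_n$. Unless stated otherwise, the walk starts in level $0$. We call it \emph{recurrent} if almost surely it visits every vertex infinitely often, and \emph{transient} if $|H_n|\to\infty$ almost surely. We begin with a dichotomy.

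\begin{lemma}\label{dich}
On every weighted cylinder the walk is either recurrent or transient. In the transient case, $P(H_n\to\infty)=P(H_n\to-\infty)=\frac12$.
\end{lemma}

Let $W_x$ be the number of edges between levels $x$ and $x+1$ whose first crossing is from left to right, minus the number whose first crossing is from right to left. The first theorem identifies $-(a-1)EW_x$ as the total drift per level.

\begin{theorem}\label{drift}
Consider the walk on a weighted cylinder.
\begin{enumerate}
\item[i.] If it is recurrent, then
$$
\limsup_{n\to\infty}\ \frac1n\sum_{x=0}^{n-1}\big(-(a-1)EW_x\big)\le1 .
$$
\item[ii.] If $(a-1)(|\Gamma|-2)<1$, then it is recurrent.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Part (ii) is Sellke's bound, and we include its short proof to show that the weights do not affect it. The quantity $W_x$ appears in \cite{S,V,KSS}. The proof of part (i) follows the argument of \cite{Z} and \cite{P}.

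\medskip
The main result is the following.

\begin{theorem}\label{main}
There is an $a_0<\infty$ such that for every $a\ge a_0$ there exists a weighted cylinder on which the once-reinforced random walk with parameter $a$ is transient. The weights $m(\gamma)$ can be chosen to take only two values.
\end{theorem}

\noindent\textbf{Remark 1.} On this cylinder the walk is recurrent for all parameters close to $1$, by Theorem \ref{drift}, so increasing the reinforcement destroys recurrence. By Lemma \ref{dich}, the zero-one law for transience in a given direction fails as well.

\medskip
\noindent\textbf{Remark 2.} Here is the heuristic connection with \cite{P}. Consider a vertex whose right edge has been crossed and whose left edge has not. A horizontal step from it goes to the right with probability $p=\frac a{a+1}$, and the bias lasts until the left edge is crossed. This is one of Pinsky's cookies. If it is used up by a step to the left, its expected total drift is $\frac{2p-1}{1-p}=a-1$. His threshold $p>\frac23$ is the condition that this exceed $1$.

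Our cylinder has three main lines, numbered modulo $3$. Each level remembers the line $j$ by which it was first entered. It then sends the walk mostly to line $j+1$, rarely to line $j+2$, and still more rarely to line $j$. The levels thus become labeled cyclically in the order of their discovery. As a result, two of the three main edges between consecutive levels are first crossed backward, and each level gains one cookie on balance.

\medskip
\noindent\textbf{Remark 3.} The weights are essential to our construction, and we do not decide the case $w\equiv m\equiv1$. The theorem shows that a proof of recurrence in that case must use more than the product structure and the symmetries of the cylinder. We have not tried to optimize $a_0$.

\medskip
Section 2 contains a martingale identity and the proof of Lemma \ref{dich}. Theorem \ref{drift} is proved in section 3. In section 4 we construct the cylinder and reduce Theorem \ref{main} to two propositions, which are proved in section 5.

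\section{A Martingale Identity and the Proof of Lemma \ref{dich}}

It is convenient to run the walk in continuous time, so that it jumps along each adjacent edge at a rate equal to the current weight of the edge. This does not change the sequence of vertices visited. Let $\ell_u(t)$ be the time spent at $u$ up to time $t$. For an oriented edge $e=(u,v)$, let $Z_e(t)$ be the number of jumps from $u$ to $v$ minus the number from $v$ to $u$. Let $F_e(t)$ be $0$ until $e$ is crossed, and afterward $1$ or $-1$ according to whether the first crossing was from $u$ or from $v$.

When the walk is at $u$, the quantity $Z_e+(a-1)F_e$ increases by $a$ at rate $w_0(e)$ if $e$ is uncrossed, and by $1$ at rate $aw_0(e)$ otherwise. The same holds at $v$ with the opposite sign. Hence
\begin{equation}\label{mart}
M_e=Z_e+(a-1)F_e-aw_0(e)(\ell_u-\ell_v)
\end{equation}
is a martingale. It has at most one jump of size $a$, so at every bounded stopping time
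\begin{equation}\label{var}
EM_e^2\le a^2+aw_0(e)E(\ell_u+\ell_v).
\end{equation}
The martingales of different edges never jump simultaneously, so they are orthogonal. Summing \eqref{mart} over horizontal edges gives the martingale used in \cite{S,V}.

Horizontal edges are oriented to the right. We write $W_x(t)$ for the sum of $F_e(t)$ over the edges between levels $x$ and $x+1$, and $T_x$ for the hitting time of level $x$. For a finite set $A$ of edges, let $P_{v,A}$ be the law of the walk started at $v$ with the edges of $A$ regarded as already crossed.

\medskip
\noindent\textbf{Proof of Lemma \ref{dich}.}
All transition probabilities are bounded below by a positive constant. Thus, if some level is visited infinitely often, then almost surely every vertex is. In particular, the range is infinite.

Suppose first that $P_{v,A}(|H_n|\to\infty)=0$ for all $v$ and all finite $A$. Then the walk is recurrent under every $P_{v,A}$.

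Now suppose that $P_{v,A}(|H_n|\to\infty)>0$ for some $v$ and $A$. By reflection, we may assume that $H_n\to\infty$ with positive probability. On this event there is a time after which the walk never goes below its current level. By the Markov property and translation invariance, there are a vertex $v^*$ in level $1$ and a finite set $A^*$ such that $P_{v^*,A^*}(T_0=\infty,\ H_n\to\infty)>0$.

For another finite set $A'$, the transition probabilities under $P_{v^*,A^*}$ and $P_{v^*,A'}$ differ only at endpoints of edges in $A^*\cup A'$, and there by a factor of at most $a^2$. So the two laws are equivalent on the set of paths which visit these endpoints finitely often. Therefore
\begin{equation}\label{escape}
P_{v^*,A'}(T_0=\infty,\ H_n\to\infty)>0\quad\text{for every finite }A'.
\end{equation}

When the walk first reaches a level $x>0$, the entry edge is the only crossed edge with an endpoint in the levels $\ge x$. The walk can then move within level $x$ to the translate of $v^*$. By \eqref{escape}, the conditional probability that $H_n\to\infty$ is bounded below, uniformly in $x$ and in the past. The same holds to the left. The range is infinite, so L\'evy's zero-one law gives $|H_n|\to\infty$ almost surely. The two directions are equally likely by symmetry. \hfill$\square$

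\section{Proof of Theorem \ref{drift}}

\noindent\emph{(i).} Assume recurrence. Sum \eqref{mart} over the horizontal edges between levels $0$ and $n$, stop at $T_n\wedge t$, and let $t\to\infty$. The local times cancel along each line, except at level $0$. We obtain
\begin{equation}\label{doob}
n+(a-1)\sum_{x=0}^{n-1}EW_x(T_n)=a\sum_{\gamma}m(\gamma)E\ell_{(0,\gamma)}(T_n)\ge0 .
\end{equation}
Since $|W_x(t)|\le|\Gamma|$, it suffices to show that for every $\eta>0$ there is an $R$ such that, for all $x\ge0$,
\begin{equation}\label{tight}
P(\text{all edges between levels $x$ and $x+1$ are crossed before }T_{x+R})\ge1-2\eta .
\end{equation}

From any vertex of level $x$, the walk crosses all these edges within a bounded number of steps with probability bounded below. So there is a $K$, independent of $x$, such that with probability at least $1-\eta$ they are all crossed before the $K$-th excursion to the right of level $x$ begins.

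The law of such an excursion depends only on its starting vertex and on which edges with an endpoint to the right of level $x$ have been crossed. If the earlier excursions stayed below level $x+R'$, there are finitely many possibilities for these data, up to translation. By the proof of Lemma \ref{dich}, the excursion is almost surely finite for each of them. Induction on the number of excursions now gives an $R$, independent of $x$, such that the first $K$ excursions stay below level $x+R$ with probability at least $1-\eta$. This proves \eqref{tight}.

\medskip
\noindent\emph{(ii).} Assume transience, and start the walk at $v^*$ with no crossed edges. By \eqref{escape}, $\theta=P(T_0=\infty)>0$. For $x\ge1$, the first crossing between levels $x$ and $x+1$ is from left to right, so $W_x(t)\ge-(|\Gamma|-2)1_{\{T_{x+1}\le t\}}$. Also $W_0(t)\ge-1$ up to time $T_0$. Stopping the same sum of martingales at $T_0\wedge T_n$ gives
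$$
nP(T_n<T_0)\le a+(a-1)(|\Gamma|-2)\sum_{x=2}^nP(T_x<T_0).
$$
Dividing by $n$ and letting $n\to\infty$, we get $\theta\le(a-1)(|\Gamma|-2)\theta$. Thus transience requires $(a-1)(|\Gamma|-2)\ge1$. \hfill$\square$

\section{Proof of Theorem \ref{main}}

We first describe an idealized walk, in which some moves within a level are one-way. We then imitate these moves with undirected weighted edges. Indices $i$ and $j$ are taken modulo $3$. For $\eps\in(0,\frac1{100}]$, let
\begin{equation}\label{par}
b=\lceil200\eps^{-4}\rceil,\qquad k=\lceil10^7b/\eps\rceil,\qquad a\ge k,\qquad \sigma=a\eps^{-2},
\end{equation}
and let
$$
\pi_0=1-\eps-\eps^2,\qquad\pi_1=\eps,\qquad\pi_2=\eps^2 .
$$

The \emph{selector} is the following graph, all of whose edges have initial weight $1$. It has a center $o$, entrances $r_0,r_1,r_2$ and exits $g_0,g_1,g_2$. Each $r_i$ is joined to $o$ by $b$ paths of length $2k$, and to $g_i$ by $b$ paths of length $3k$. The interiors of all these paths are disjoint. The \emph{core} consists of the selector and three further vertices $p_0,p_1,p_2$. The lines $\Z\times\{p_j\}$ are the \emph{main lines}, and their edges have initial weight $1$.

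An \emph{idealized walk} moves on the cores of two consecutive levels according to the following rules.
\begin{enumerate}
\item[(a)] Within a selector it is a once-reinforced walk, until it hits an exit.
\item[(b)] From $g_i$ it goes at once to the vertex $p_{i+j}$ of the same level, with probability $\pi_j$.
\item[(c)] From $p_j$ it jumps to $r_{j+1}$ at rate $\sigma$. It also jumps along each of the two main edges at $p_j$, at rate $a$ or $1$ according to whether that edge has been crossed or not.
\item[(d)] If it leaves the two levels, it returns at once through one of the three main edges on the same side, and this edge then counts as crossed.
\end{enumerate}
It starts by entering the left level through a main edge, with all other edges uncrossed. The choices in (d) are arbitrary, subject only to (a)--(c) holding with respect to a filtration to which the process is adapted. Giving the exterior to an adversary in this way is similar to the use of multiple-level walks in \cite{S} and of ``demons'' in \cite{EK}.

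\begin{proposition}\label{ideal}
There is an absolute constant $C_0$ such that, under \eqref{par}, every idealized walk has the following property with probability at least $1-C_0\eps$. Of the three main edges between the two levels, one is first crossed from left to right and two are first crossed from right to left.
\end{proposition}

Fix $\eps$ with $C_0\eps\le\frac1{100}$, set $a_0=k$, and fix $a\ge a_0$.

We now construct the one-way moves. Let $h\ge2$ and $\lambda=ah$. A \emph{valve} from $u$ to $v$ consists of $N$ paths from $u$ to $v$ with disjoint interiors. Each has $h$ edges, and the $l$-th edge from $u$ has initial weight $w_l=s\lambda^l/N$, where $s>0$.

Consider a walk on one unused path, started from $u$, which has just crossed edge $l-1$ for the first time. The effective conductance back to $u$ is $a/R_l$, where $R_l=\sum_{i<l}w_i^{-1}$. So the walk crosses edge $l$ before returning to $u$ with probability
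$$
\frac{w_lR_l}{w_lR_l+a}\ge\frac\lambda{\lambda+a}=\frac h{h+1}.
$$
If instead it started from $v$ and has just crossed edge $l+1$, then it crosses edge $l$ before returning to $v$ with probability at most
$$
\frac{w_l}a\sum_{i>l}w_i^{-1}\le\frac2{a\lambda}.
$$
Let $\alpha$ be the rate at which a walk at $u$ begins a successful passage through an unused valve, and let $\beta$ be the corresponding rate at $v$. Neither depends on $N$, and $\alpha$ is proportional to $s$. The two bounds give $\alpha\ge s\lambda/3$ and $\beta\le s\lambda(2/a)^{h-1}$. Thus we can choose $s$ to give $\alpha$ any prescribed value, and then
\begin{equation}\label{valve}
\beta\le3\alpha(2/a)^{h-1}.
\end{equation}

Let $\Gamma$ be the core together with twelve valves. For each $j$ there is a valve from $p_j$ to $r_{j+1}$ with $\alpha=\sigma$. For each $i$ and $j$ there is a valve from $g_i$ to $p_{i+j}$ with $\alpha=\rho\pi_j$. Let $m(p_j)=1$, and let $m(\gamma)=\mu\le1$ at all other vertices. The horizontal edges of initial weight $\mu$ off the main lines are called \emph{light}. The parameters $\rho,h,N,\mu$ will be chosen in this order.

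Every light edge counts in $W_x$, however small $\mu$ is. We will need to know that their contributions nearly cancel.

\begin{proposition}\label{light}
Fix $a$, the graph $\Gamma$ and its edge weights, and let $\eta>0$. For all sufficiently small $\mu$, if the walk is recurrent, then $|EF_e(\infty)|\le\eta$ for every light edge $e$.
\end{proposition}

We now complete the proof of the theorem, assuming the two propositions. From every state, an idealized walk has probability bounded below of crossing all three middle edges within a bounded number of moves, without leaving the two levels. So there is a $Q$ such that every idealized walk crosses all three within its first $Q$ moves with probability at least $\frac{99}{100}$.

Suppose that the walk on $\Z\times\Gamma$ is recurrent, and let $x\ge1$. From time $T_x$ on, record its moves between core vertices of levels $x$ and $x+1$. A passage through a valve is recorded as one move, and an excursion into a valve which ends where it began is not recorded. A departure from the two levels and the following return are recorded by the edges used. We claim that the parameters can be chosen, independently of $x$, so that the first $Q$ recorded moves agree with those of an idealized walk with probability at least $\frac{99}{100}$. There are three sources of discrepancy.

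First, suppose that each entry into a valve is into an unused path, and that no light edge is used. Then the next recorded move from a core vertex is chosen in proportion to the current weights of the core edges and main edges and the rates $\alpha$ and $\beta$ of the valves. At $g_i$, its law differs from (b) by at most $ab/\rho$ in total variation. Elsewhere it differs from (a) or (c) only through the rates $\beta$. We take $\rho$ large and then, using \eqref{valve}, $h$ large.

Second, the number of entries into valves during $Q$ recorded moves is tight, uniformly in $N$. If $q$ paths of a valve have been used, an entry into that valve is into a used path with probability at most $aq/(N-q)$,and the total weight of its unused paths has changed by the fraction $q/N$. We take $N$ large.

Third, once $N$ is fixed, the number of actual steps taken in the two levels during $Q$ recorded moves is tight, uniformly in $\mu$. Each of them is along a light edge with probability $O(\mu)$. The first entry and the returns also use light edges only with probability $O(\mu)$ each. Indeed, each step from an adjacent level crosses into the two levels by a light edge with probability $O(\mu)$, while from any vertex of that level the walk crosses by a main edge within $|\Gamma|$ steps with probability bounded below independently of $\mu$. We take $\mu$ small.

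We may therefore couple the two processes one move at a time, letting the actual walk outside the two levels make the choices in (d). After the first discrepancy, the idealized walk continues on its own. This proves the claim.

By the claim and Proposition \ref{ideal}, the main edges contribute $-1$ to $W_x$ with probability at least $\frac{97}{100}$. They never contribute more than $3$, so their expected contribution is less than $-\frac34$. Decreasing $\mu$ if necessary, Proposition \ref{light} bounds the expected contribution of the light edges by $\frac14$. Hence
$$
-(a-1)EW_x\ge\frac{a-1}2>1\quad\text{for all }x\ge1 .
$$
This contradicts part (i) of Theorem \ref{drift}. The choice of parameters did not depend on the assumption of recurrence. By Lemma \ref{dich}, the walk on the resulting cylinder is transient. \hfill$\square$

\section{Proofs of Propositions \ref{ideal} and \ref{light}}

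A \emph{pass} is a stretch of the idealized walk which begins with a jump from some $p_j$ to $r_{j+1}$ and ends at an exit. Let $J=\lceil a\eps^{-4}\rceil$. For Proposition \ref{ideal} we will need the fact that a selector remembers its first entrance.

\begin{proposition}\label{sel}
Assume \eqref{par}, and suppose that the first pass through a selector begins at $r_i$. Then, however the later entrances are chosen, with probability at least $1-\eps$ the first $J$ passes all end at $g_i$.
\end{proposition}

The idea is that for large $a$ the crossed part of a path grows at unit speed in the local time of its endpoint. This is the first passage percolation picture of strong reinforcement described in \cite{KSS,EK}. The first entrance has time to open its own exit. The other two get connected to the center before they can open theirs.

\medskip
\noindent\textbf{Proof of Proposition \ref{sel}.}
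Assume that $i=0$. No time is spent at the exits, so \eqref{mart} and \eqref{var} hold for the edges of the selector with $\ell_{g_j}=0$. We stop at the end of the $J$-th pass, or when one of $\ell_o,\ell_{r_0},\ell_{r_1},\ell_{r_2}$ reaches $4k$, whichever comes first.

Consider one of the $6b$ paths. Denote its endpoints by $u$ and $v$ and its length by $L\le3k$, and orient its edges from $u$ to $v$. Let $z$ be the vertex at distance $q$ from $u$, where $0<q<L$. The values of $Z_e$ on two edges of the path differ by at most $1$. Averaging \eqref{mart} over the first $q$ edges and over the last $L-q$ edges, we find that
$$
\Big|\frac{E(\ell_u-\ell_z)}q-\frac{E(\ell_z-\ell_v)}{L-q}\Big|\le2 .
$$
Thus $E\ell_z\le4k+L/2\le6k$. By \eqref{var}, the sum $S$ of the martingales $M_e$ over the path satisfies
$$
ES^2\le3k(a^2+12ak)\le39ka^2 .
$$

Let $I_u$ be the number of edges of the path first crossed in the direction away from $u$, and define $I_v$ likewise. Call the path \emph{complete} once $I_u+I_v=L$. Let $S^u$ retain only those increments of $S$ made, up to completion, while the walk is at $u$ or in the part of the path reached from $u$. Define $S^v$ likewise. These are martingales with the same bound on the second moment. By Doob's inequality, the probability that one of the $18b$ martingales $S,S^u,S^v$ ever exceeds $ak/100$ in absolute value is at most $18b\cdot39\cdot10^4/k\le\eps$. We work outside this event.

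Up to and including the time of completion, $S^u=D+(a-1)I_u-a\ell_u$, where the displacement $D$ lies in $[0,L]$. Since $L/a\le3\le k/100$, we have
\begin{equation}\label{grow}
|I_u-\ell_u|\le0.02k\quad\text{and similarly}\quad|I_v-\ell_v|\le0.02k,\quad\text{up to completion}.
\end{equation}

Next, average $S$ over the $b$ paths joining $u$ and $v$. The $l$-th edges of these paths form a cut of the selector, so their total net number of crossings is at most $J$ in absolute value. Also $J/(ab)\le\frac1{100}$. Writing a bar for the average over the $b$ paths, we obtain at all times
\begin{equation}\label{lag}
\big|\ell_u-\ell_v-\overline{(I_u-I_v)}\big|\le0.01k+0.03k+3\le0.05k .
\end{equation}

The rest is deterministic. Until $o$ is hit, \eqref{grow} gives $\ell_{r_0}\le2.02k$, whereas completing a path to $g_0$ requires $\ell_{r_0}\ge2.98k$. So $o$ is hit before $g_0$. At that moment $\ell_{r_0}\ge1.98k$, and hence every path from $r_0$ to $o$ has $I_{r_0}\ge1.96k$. From then on, these paths satisfy $1.92k\le I_{r_0}-I_o\le2k$, and \eqref{lag} gives
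\begin{equation}\label{center}
\ell_{r_0}-2.05k\le\ell_o\le\ell_{r_0}-1.87k .
\end{equation}
Applying \eqref{lag} to $r_0$ and $g_0$ gives $\ell_{r_0}\le3.05k$. Therefore $\ell_o\le1.18k$ at all times.

By \eqref{grow}, the first pass cannot complete a path from $o$ to $r_1$ or $r_2$. So it ends at $g_0$. At that time $\ell_{r_0}\ge2.98k$, and \eqref{center} gives $\ell_o\ge0.93k$. Thus, for $j=1,2$, every path from $r_j$ to $o$ has $I_o\ge0.91k$, and satisfies $I_{r_j}-I_o\le0.18k$ ever after. By \eqref{lag},
$$
\ell_{r_j}\le1.18k+0.18k+0.05k=1.41k .
$$
By \eqref{grow}, no path to $g_1$ or $g_2$ is ever completed. None of the four local times reaches $4k$, so these conclusions hold for all $J$ passes. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{ideal}.}
Denote the left level by $x$ and the right level by $y$, and let $e_j$ be the edge of the $j$-th main line between them. By cyclic symmetry we may assume that the walk starts at $p_2$ in level $x$. Call a pass \emph{regular} if it is in level $x$ and ends at $g_0$, or is in level $y$ and ends at $g_1$. Let $\zeta$ be the first time that an irregular pass ends or that one of the levels has had $J$ passes.

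A regular pass in level $z\in\{x,y\}$ sends the walk to $p_j$ with probability $\pi^z_j$, where
$$
(\pi^x_0,\pi^x_1,\pi^x_2)=(\pi_0,\eps,\eps^2),\qquad(\pi^y_0,\pi^y_1,\pi^y_2)=(\eps^2,\pi_0,\eps).
$$
For a stopping time $T\le\zeta$, let $L^z_j(T)$ be the expected time spent at $p_j$ in level $z$ up to time $T$. Let $L^z=\sum_jL^z_j$, and let $n^z(T)$ be the expected number of regular passes completed in level $z$. By monotone convergence, it suffices to derive the following estimates for bounded $T$.

A visit to $p_j$ ends at a rate between $\sigma$ and $\sigma+2a$. So the expected number of visits begun by time $T$ lies between $\sigma L^z_j$ and $(\sigma+2a)L^z_j+1$. Of these, an expected number $\pi^z_jn^z$ come from regular passes. The others are horizontal arrivals. Their number in level $z$ exceeds the number of horizontal departures by at most one, so its expectation is at most $1+2aL^z$. Since $2a=2\eps^2\sigma\le\sigma/2$, we obtain
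\begin{equation}\label{count}
\begin{aligned}
&\tfrac12\sigma L^z-1\le n^z\le2\sigma L^z+1,\\
&\pi^z_jn^z\le2\sigma L^z_j+1,\qquad\sigma L^z_j\le\pi^z_jn^z+1+2aL^z .
\end{aligned}
\end{equation}
Using $1/\sigma\le\eps^2\le\pi^z_j$, it follows that
\begin{equation}\label{share}
L^z_j\le4\pi^z_j(L^z+1),\qquad L^z\le\frac{4L^z_j}{\pi^z_j}+4 .
\end{equation}

We now compare the two levels. The expected time spent at the left endpoint of $e_0$ before $e_0$ is crossed is at most $1$. Afterward, $e_0$ is crossed from that endpoint at rate $a$. The number of crossings from $x$ to $y$ exceeds the number from $y$ to $x$ by at most one, and the latter has expectation at most $aL^y$. Hence $L^x_0\le2+L^y$. With \eqref{share} and $\pi_0\ge\frac45$, this gives
\begin{equation}\label{compare}
L^x+1\le5(L^y+3).
\end{equation}

For $j=1,2$, let $\tau_j$ be the minimum of $\zeta$ and the time of the first crossing of $e_j$. Let $B_j$ be the event that $e_j$ is first crossed from left to right, by time $\zeta$. An uncrossed edge is crossed at rate $1$, so $P(B_j)=L^x_j(\tau_j)$ and $L^y_j(\tau_j)\le1$. Below, $C$ denotes absolute constants. By \eqref{share} and \eqref{compare},
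$$
L^x(\tau_j)+L^y(\tau_j)\le\frac C{\pi^y_j},\qquad P(B_j)\le\frac{C\pi^x_j}{\pi^y_j}\le C\eps,\qquad j=1,2 .
$$

It remains to show that $e_1$ and $e_2$ are likely to be crossed before $\zeta$. Let $\tau=\max(\tau_1,\tau_2)$. By \eqref{count}, $n^x(\tau)+n^y(\tau)\le C\sigma/\eps$. So the probability that a level has had $J\ge\sigma\eps^{-2}$ regular passes by time $\tau$ is at most $C\eps$.

The first visit to a vertex $p_j$ in either level ends with a horizontal jump with probability at most $2a/\sigma=2\eps^2$. If this happens in neither level, then the first pass in level $x$ begins at $r_0$. If, in addition, neither $B_1$ nor $B_2$ occurs, then before $\zeta$ level $y$ can be first entered only through $e_0$, so its first pass begins at $r_1$. By Proposition \ref{sel}, the probability that $\zeta$ is caused by an irregular pass is at most $P(B_1\cup B_2)+4\eps^2+2\eps$.

Thus, with probability at least $1-C_0\eps$, both $e_1$ and $e_2$ are crossed before $\zeta$, and both are first crossed from right to left. The first crossing between the two levels is from left to right, so it is then along $e_0$. \hfill$\square$

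\medskip
\noindent\textbf{Proof of Proposition \ref{light}.}
Let $e=(u,v)$ be light, and let $\kappa$ be the time of its first crossing. Call the edges which are not light \emph{heavy}. Fix $R\ge1$, and let $B$ be the set of vertices within $R$ levels of $u$ or $v$. Let $T$ be the first time at which every heavy edge with an endpoint in $B$ has been crossed. Below, $o(1)$ refers to $\mu\to0$ with $R$ fixed, and is uniform in $e$ and in the past.

From $u$ or $v$, the walk crosses all these heavy edges by following a fixed path of heavy edges, with probability bounded below independently of $\mu$. Each step crosses $e$ with probability $O(\mu)$. Hence $P(\kappa<T)=o(1)$. The probabilities that $T<\kappa$ and that the first crossing of $e$ is from $u$, respectively from $v$, are
$$
A_u=\mu E\big(\ell_u(\kappa)-\ell_u(T);\,T<\kappa\big),\qquad A_v=\mu E\big(\ell_v(\kappa)-\ell_v(T);\,T<\kappa\big).
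$$

Consider the fixed network consisting of the heavy edges, each with $a$ times its initial weight. It is connected and recurrent. In this network, let $c_R$ be the rate at which the walk at $u$ begins an excursion which reaches $v$ before returning to $u$ and without leaving $B$. The jump rates are symmetric, so the corresponding rate from $v$ to $u$ is also $c_R$. Moreover $c_R\ge c_1>0$. Let $d_R$ be the larger of the rates, at $u$ and at $v$, of beginning an excursion which leaves $B$ before returning to $\{u,v\}$. By recurrence, $d_R\to0$ as $R\to\infty$.

After time $T$, the actual weights at the vertices of $B$ differ from those of this network only by the light edges, whose weights are at most $a\mu$. So the rate at which the actual walk at $u$ begins an excursion whose next visit to $\{u,v\}$ is at $v$ lies between $c_R-o(1)$ and $c_R+d_R+o(1)$. The same is true with $u$ and $v$ exchanged. Between times $T$ and $\kappa$, the numbers of such excursions in the two directions differ by at most one. Taking expectations and multiplying by $\mu$ gives
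$$
(c_R-o(1))A_u\le(c_R+d_R+o(1))A_v+\mu,
$$
and the same inequality with $u$ and $v$ exchanged. Since $A_u,A_v\le1$, we conclude that
$$
|EF_e(\infty)|\le|A_u-A_v|+P(\kappa<T)\le\frac{d_R}{c_1}+o(1).
$$
Now choose $R$ large and then $\mu$ small. \hfill$\square$

\end{document}
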